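\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\begin{document}

\title{Global uniqueness in the boundary value problem for holonomy $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The boundary value problem introduced by Donaldson in \cite{D1} asks for a torsion-free $G_2$-structure on a compact 7-manifold whose 3-form restricts to a given form on the boundary. The problem is elliptic, so it has a deformation theory, but this says nothing about solutions far from a known one. In this article we prove a global result. If a solution has strictly convex boundary and small curvature then it is the only solution, on any compact manifold and in any cohomology class. Moreover, every nearby boundary form has exactly one solution. One consequence is that a complete simply connected $G_2$-manifold is determined by the 3-form on a single small sphere.

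The results are stated in Section 1. The key step is a pointwise inequality on the boundary, proved in Section 2. We apply it to flat domains in Section 3, to curved ones in Section 4 and to the existence question in Section 5. Section 6 contains applications and a discussion of the hypotheses.

\section{Fillings of a 3-form}

A positive 3-form $\phi$ on an oriented 7-manifold determines a metric $g$, a cross product with $g(X\times Y,Z)=\phi(X,Y,Z)$, and a 4-form $\psi=*\phi$. The structure is torsion-free if $d\phi=0$ and $d\psi=0$. In that case $\phi$ is parallel and $g$ is Ricci-flat.

Let $\rho$ be a closed 3-form on a closed oriented 6-manifold $N$. By a {\it filling} of $\rho$ we mean a compact connected oriented 7-manifold $M$ with oriented boundary $N$, together with a torsion-free structure $\phi$, smooth up to the boundary, which restricts to $\rho$. Two fillings are {\it isomorphic} if their 3-forms are matched by a diffeomorphism equal to the identity on $N$. In the formulation of \cite{D1} one fixes $M$ and a relative cohomology class, called an enhancement, and the fillings are then the critical points of Hitchin's volume functional \cite{Hi}. Here we fix neither.

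\begin{thm}
Let $\Omega\subset\bR^7$ be a compact convex domain with smooth boundary, and let $\rho$ be the restriction to $\partial\Omega$ of the standard form $\phi_0$. Then every filling of $\rho$ is isomorphic to $(\Omega,\phi_0)$.
\end{thm}

In particular a closed convex hypersurface in $\bR^7$ is determined by its 3-form, up to translations and the action of $G_2$. This is an analogue of Cohn-Vossen's rigidity theorem for convex surfaces.

The forms in Theorem 1 are very special, and our main result treats an open set. Call a filling {\it $\epsilon$-pinched} if there is a $\kappa>0$ such that the principal curvatures of its boundary are at least $\kappa$ and its sectional curvatures satisfy $|K|<\epsilon\kappa^2$. This condition is scale invariant. It holds for every strictly convex domain in $\bR^7$, and for every sufficiently small geodesic ball in a $G_2$-manifold.

\begin{thm}
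There is an absolute constant $\epsilon>0$ with the following property. Suppose that $\rho$ has an $\epsilon$-pinched filling $(M,\phi)$. Then:
\begin{enumerate}
\item every filling of $\rho$ is isomorphic to $(M,\phi)$;
\item every closed 3-form sufficiently close to $\rho$ in the $C^\infty$ topology has exactly one filling, up to isomorphism.
\end{enumerate}
\end{thm}

Nothing is assumed about the topology, curvature or convexity of the competing fillings. So for this open set of boundary data the volume functional has just one critical point up to isomorphism, counted over all manifolds and all enhancements. We will see in Section 6 that uniqueness can fail if either the convexity or the curvature hypothesis is dropped.

The earlier uniqueness results for general boundary data known to us are local. In \cite{D2} Donaldson showed that the problem is elliptic, and that it is uniquely solvable near a given solution when a certain finite-dimensional space vanishes. We use that theorem for the existence statement. In \cite{D3} he raised the general existence and uniqueness questions and found a relation between $\rho$ and the second fundamental form of the boundary, which is essential below. For the reduction to dimension 4 there are compactness theorems of Liu \cite{L}.

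There is also a substantial rigidity theory for manifolds whose boundary {\it metric} is that of a Euclidean hypersurface, notably the theorem of Shi and Tam \cite{ST}. Closest to our argument is that of Hang and Wang \cite{HW}, who apply Reilly's formula \cite{R} to the harmonic extensions of the coordinate functions. We take this idea from them. The new difficulty is that $\rho$ does not determine the boundary metric. It leaves eight unknown functions, on which we have no bound, so we need an inequality that holds for all of their values.

We do not settle existence for general mean-convex boundary data, nor the question of whether a solution maximises the volume among all {\it closed} $G_2$-structures.

\section{Two metrics on one boundary}

Let $(M,\phi)$ be a filling of $\rho$, with outward unit normal $\nu$. We write $W=\nabla\nu$ for the shape operator, so $W=1$ for the unit ball, and $\Pi(X,Y)=g(WX,Y)$ for the second fundamental form. On $N$ put
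$$ JX=\nu\times X,\qquad \omega(X,Y)=g(JX,Y),\qquad \hat\rho=(i_\nu\psi)|_N . $$
Then $\rho$ is the real part of a form of type $(3,0)$ and $\psi|_N=\omega^2/2$. The almost complex structure $J$, the form $\hat\rho$ and the volume form $\omega^3/6$ depend only on $\rho$ and the orientation of $N$; see \cite[Section 2]{D3}.

Write $W=W_++W_-$, where $W_+$ commutes with $J$ and $W_-$ anticommutes with it, and let $\beta(X,Y)=g(JW_+X,Y)$. We have
\begin{equation}\label{basic}
 d(\omega^2)=0,\qquad d\hat\rho=2\beta\wedge\omega .
\end{equation}
The first identity is the restriction of $d\psi=0$. The second is Donaldson's relation \cite[Proposition 1]{D3}. It holds because $\psi$ is parallel, so that $d\hat\rho$ is obtained by letting $W$ act as a derivation on $\omega^2/2$.

We also use the product on $TN$ defined by $g(X*Y,Z)=\rho(X,Y,Z)$. It is skew, and conjugate-linear in each variable. If $e_1,e_2,e_3$ is a unitary frame then so is $e_2*e_3,\ e_3*e_1,\ e_1*e_2$. Differentiating $JY=\nu\times Y$ gives
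\begin{equation}\label{nablaJ}
 (\nabla_XJ)Y=(WX)*Y .
\end{equation}

Now let $(M',\phi')$ be a second filling of $\rho$, and use primes for its geometry. The two metrics on $N$ are Hermitian for the same $J$ and have the same volume form. So at each point there is a $g$-unitary frame $e_1,e_2,e_3$ and there are numbers $a_i>0$, with
$$ a_1a_2a_3=1, $$
such that the vectors $\sqrt{a_i}\,e_i$ form a $g'$-unitary frame. We set
$$ b_i=g(W_+e_i,e_i),\qquad b=\sum b_i,\qquad p=\sum a_ib_i,\qquad t=\sum a_i,\qquad \sigma=\sum a_i^{-1}. $$
In sums over $i$, the letters $j,k$ denote the other two indices. Let $H'=\tr W'$, and let $\tau$ be the tension field of the inclusion $(N,g')\to(M,g)$.

\begin{prop}
With this notation,
\begin{align}
 H'&=\sum (b_j+b_k)/a_i, \label{H}\\
 \langle \Pi',g\rangle_{g'}&=tH'-4b, \label{Pi}\\
 \tau&=-2p\,\nu-2\sum a_i\,(JW_-e_i)*e_i . \label{tau}
\end{align}
\end{prop}

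Let $b_i'$ be the diagonal entries of $W'_+$ in the $g'$-unitary frame. By (\ref{basic}) we have $\beta\wedge\omega=\beta'\wedge\omega'$. Evaluating on $(e_j,Je_j,e_k,Je_k)$ gives
$$ b_j+b_k=\frac{b_j'+b_k'}{a_ja_k}=a_i(b'_j+b'_k). $$
Since $H'=2\sum b_i'$, this proves (\ref{H}). It also gives $2b_i'=H'-2(b_j+b_k)/a_i$. As $\langle\Pi',g\rangle_{g'}=2\sum a_ib_i'$, we obtain (\ref{Pi}).

The normal component of $\tau$ is $-\tr_{g'}\Pi=-2p$. The tangential part $\tau^T$ is characterised by the identity
$$ \Delta'f=\tr_{g'}\nabla^2f+df(\tau^T) $$
for functions $f$ on $N$, where the Hessian is that of $g|_N$. Put $d^cf=-df\circ J$. The $g'$-Hodge dual of $df$ is $d^cf\wedge\omega'^2/2$, and $\omega'^2$ is closed, so
$$ \Delta'f=\sum a_i\,dd^cf(e_i,Je_i). $$
On the other hand, for any tangent vector $X$,
$$ dd^cf(X,JX)=\nabla^2f(X,X)+\nabla^2f(JX,JX)-df\big((\nabla_XJ)JX-(\nabla_{JX}J)X\big). $$
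By (\ref{nablaJ}) the vector in the last bracket is
$$ (WX)*JX-(WJX)*X=\big((JW-WJ)X\big)*X=2(JW_-X)*X . $$
This proves (\ref{tau}).

\medskip

The point of Proposition 1 is that the right hand sides involve the unknown filling only through the values of $g'$. Neither the derivatives of $g'$ nor the component $W'_-$ appear. For a vector $w\in TM|_N$ we define
\begin{equation}\label{Q}
 Q=H'|w|^2+2\langle w,\tau\rangle+tH'-4b ,
\end{equation}
where $H'$ and $\tau$ are given by the formulae (\ref{H}) and (\ref{tau}), and the inner products are those of $g$. This is a purely algebraic expression. For fixed $g'$ and $w$ it is {\it linear} in $W$.

\begin{prop}
If $W\geq0$ then $Q\geq0$, for all $w$ and all $a_i>0$ with product $1$. If $W\geq1$ then
\begin{equation}\label{coercive}
 Q\ \geq\ 2\sigma\,\Big|w-\frac t\sigma\,\nu\Big|^2+\frac2\sigma\sum_{i<j}(a_i-a_j)^2 .
\end{equation}
\end{prop}

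Suppose that $W\geq0$, so $b_i\geq0$. If $H'=0$ then all the $b_i$ vanish, so $W=0$ and $Q=0$. We may therefore assume that $H'>0$, and then $p>0$.

Regard $TN$ as a complex vector space and write $JW_-e_i=\sum_j z_{ij}e_j$. The operator $JW_-$ is symmetric and conjugate-linear, so $z_{ij}=z_{ji}$. The properties of the product $*$ now give
\begin{equation}\label{tau2}
 \tfrac14|\tau|^2=p^2+\sum_{i<j}(a_i-a_j)^2|z_{ij}|^2 .
\end{equation}
We have $2g(W_-X,Y)=\Pi(X,Y)-\Pi(JX,JY)$. Take $X=e_i$ and let $Y$ run over the unit vectors in the complex line spanned by $e_j$. The Cauchy--Schwarz inequality for the semi-positive form $\Pi\oplus\Pi$ shows that $|z_{ij}|^2\leq b_ib_j$. Hence
$$ \Sigma:=\sum_{i<j}(a_i-a_j)^2\big(b_ib_j-|z_{ij}|^2\big)\geq0 . $$
Next we use the two identities
$$ p^2+\sum_{i<j}(a_i-a_j)^2b_ib_j=b\sum a_i^2b_i,\qquad H'=\sum a_ib_i(a_j+a_k)=tp-\sum a_i^2b_i , $$
the second of which depends on $a_1a_2a_3=1$. They turn (\ref{tau2}) into
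$$ |\tau|^2=4b(tp-H')-4\Sigma . $$
Completing the square in (\ref{Q}), we find
\begin{equation}\label{square}
 H'Q=|H'w+\tau|^2+t\,(H'^2-4pb)+4\Sigma .
\end{equation}
Now $H'^2-4pb$ is the discriminant of the quadratic polynomial
$$ q(x)=\sum a_ib_i(x-a_j)(x-a_k)=px^2-H'x+b . $$
If we order the indices so that $a_1\leq a_2\leq a_3$ then
$$ q(a_2)=a_2b_2(a_2-a_1)(a_2-a_3)\leq0 . $$
So $q$ has a real root and its discriminant is non-negative. Thus $Q\geq0$.

If $W\geq1$ we apply this result to $W-1$. By linearity, $Q$ is at least its value for $W=1$. In that case $b_i=1$, $z_{ij}=0$, $H'=2\sigma$ and $\tau=-2t\nu$. Dropping the middle term of (\ref{square}) then gives (\ref{coercive}).

\section{Reilly's formula and flat domains}

Let $F:M'\to M$ be a smooth map which is the identity on $N$. Write $\Delta F$ for its tension field, and from now on take
$$ w=dF(\nu'). $$
At each point let $\lambda_1\geq\dots\geq\lambda_7\geq0$ be the singular values of $dF$, and choose orthonormal bases in which $dF$ is diagonal. Let $K_{ij}$ be the sectional curvatures of $M$ in this basis, and put
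$$ \cR=\sum_{i\neq j}K_{ij}\lambda_i^2\lambda_j^2 . $$
Integrals over $M'$ are taken with respect to $g'$. Reilly's formula, in its version for maps, is
\begin{multline}\label{reilly}
 \int_{M'}\Big(|\nabla dF|^2-|\Delta F|^2+\langle\Ric',F^*g\rangle-\cR\Big)\\
 =-\int_N\Big(H'|w|^2+2\langle w,\tau\rangle+\langle\Pi',g\rangle_{g'}\Big).
\end{multline}
It is valid for arbitrary Riemannian metrics, and we recall the derivation to fix the signs. By Bochner's identity the left hand side is
$$ \int_N\Big(\sum_\alpha\langle\nabla dF(\nu',f_\alpha),dF(f_\alpha)\rangle+\langle\nabla dF(\nu',\nu')-\Delta F,w\rangle\Big), $$
where $f_\alpha$ is a $g'$-orthonormal frame of $TN$. We have
$$ \nabla dF(\nu',f_\alpha)=\nabla_{f_\alpha}w-dF(W'f_\alpha),\qquad \nabla dF(\nu',\nu')-\Delta F=-\tau-H'w . $$
An integration by parts on $N$ in the term containing $\nabla w$ gives (\ref{reilly}).

When $M$ and $M'$ are fillings of the same form, $\Ric'=0$ and Proposition 1 identifies the boundary integrand with $Q$. So for a {\it harmonic} map $F$ we have
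\begin{equation}\label{main}
 \int_{M'}|\nabla dF|^2+\int_NQ=\int_{M'}\cR .
\end{equation}

We can now prove Theorem 1. Let $F:M'\to\bR^7$ be the harmonic extension of the inclusion of $N=\partial\Omega$. By the maximum principle and convexity, its image lies in $\Omega$. We have $\cR=0$, and $Q\geq0$ by Proposition 2, so $\nabla dF=0$.

The seven components of $dF$ are thus parallel 1-forms. They are linearly independent, because $N$ does not lie in a hyperplane. So $F$ is a local diffeomorphism. It maps the interior of $M'$ to the interior of $\Omega$ and is a bijection on the boundary. It is therefore a one-sheeted covering of $\Omega$, that is, a diffeomorphism. Since $\phi'$ is parallel, $\phi'=F^*\phi_1$ for a form $\phi_1$ with constant coefficients. The difference $\phi_1-\phi_0$ vanishes on each tangent space of $N$. Every linear hyperplane occurs as such a tangent space, so $\phi_1=\phi_0$. This proves Theorem 1.

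\section{Domains with curvature}

Suppose now that $(M,\phi)$ is $\epsilon$-pinched, with $\epsilon\leq1/2$. After scaling we can assume that $W\geq1$ and $|K|\leq\epsilon$. The letters $c,C$ denote positive absolute constants.

We want to absorb the right hand side of (\ref{main}) into the left. The term $\cR$ is quartic in $dF$, and we have no bound on $dF$ and no control of the Sobolev constants of $M'$. We will use a convex function on the target in place of a Sobolev inequality.

\begin{prop}
The manifold $M$ is diffeomorphic to a ball and carries a smooth function $u$ with $\nabla^2u\geq g$ and $|du|\leq7$. For any other filling $M'$ there is a smooth harmonic map $F:M'\to M$ which is the identity on $N$.
\end{prop}

Enlarge $M$ to an open Riemannian manifold $M^+$ by adding a thin collar, and let $\delta$ be the distance to $N$, taken to be negative outside $M$. Along an inward normal geodesic, the least principal curvature $k$ of the parallel hypersurfaces satisfies $\dot k\geq k^2-\epsilon$. So $k$ remains at least $1$, we have $\dot k\geq k^2/2$, and there is a focal point within distance $2$. Thus on $M$ we have $\delta\leq2$, and the usual comparison argument gives
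$$ \nabla^2\delta\leq-(g-d\delta\otimes d\delta) $$
in the sense of support functions. The function $(3-\delta)^2$ therefore has Hessian at least $2g$ and Lipschitz constant at most $6$ on $M$. It is smooth near $N$, with outward gradient. The smoothing of Greene and Wu \cite{GW} now gives a function $u$ with the stated bounds on $M^+$, after shrinking the collar, and with outward gradient along $N$. All the critical points of $u$ are non-degenerate minima, so $M$ is a ball.

Since $M$ is contractible, the identity map of $N$ extends to a map from $M'$ to $M$. Let $F$ minimise the energy among $W^{1,2}$ maps into $M$ with these boundary values. By convexity the nearest-point retraction $M^+\to M$ does not increase lengths, so $F$ also minimises among maps into $M^+$. We now use the regularity theory of Schoen and Uhlenbeck \cite{SU1,SU2}. An energy minimiser with smooth boundary values and image in a compact set is smooth up to the boundary, provided that the target has no non-constant harmonic spheres. The strictly convex function $u$ excludes such spheres, and this completes the proof.

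\medskip

For any smooth map $F:M'\to M$, equal to the identity on $N$, define
$$ v=\min\Big\{\Big(\sum(\lambda_i-1)^2\Big)^{1/2},\ 1+\lambda_2\Big\}. $$
The first entry is the distance from $dF$ to the linear isometries. The second involves only the {\it second} singular value, which will allow us to cope with a large normal derivative at the boundary. Both entries are 1-Lipschitz functions of $dF$ and are invariant under orthogonal changes of basis. So $v$ is Lipschitz and $|dv|\leq|\nabla dF|$ almost everywhere.

\begin{prop}
On $M'$ we have $|\cR|\leq C\epsilon\,|dF|^2v^2$, and on $N$ we have $|w|\,v^2\leq CQ$.
\end{prop}

Directly from the definition, $|\cR|\leq42\,\epsilon\lambda_1^2\lambda_2^2$. Since $M$ is Ricci-flat we have $\sum_{j\neq i}K_{ij}=0$ for each $i$, and so also
$$ \cR=-\tfrac12\sum_{i\neq j}K_{ij}(\lambda_i^2-\lambda_j^2)^2 . $$
This gives $|\cR|\leq C\epsilon\lambda_1^2\sum(\lambda_i-1)^2$. The two bounds together prove the first statement.

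On $N$, the restriction of $dF$ to the hyperplane $TN$ has norm $\max\sqrt{a_i}$. By the minimax principle $\lambda_2\leq\sqrt t$, and so
$$ v\leq1+\sqrt t\leq2\sqrt t . $$
Suppose first that $t\geq4$. Since $\min a_i\leq1$,
$$ \max a_i-\min a_i\geq t/3-1\geq t/12, $$
and (\ref{coercive}) gives $t^2/\sigma\leq72\,Q$. Then
$$ \tfrac14|w|v^2\leq t|w|\leq t\,\Big|w-\frac t\sigma\nu\Big|+\frac{t^2}\sigma\leq\frac\sigma2\Big|w-\frac t\sigma\nu\Big|^2+\frac{3t^2}{2\sigma}\leq CQ . $$

If $t\leq4$ then the $a_i$ lie in $[1/4,4]$. Each $|a_i-1|$ is at most $\max a_i-\min a_i$, and $|t/\sigma-1|\leq C\max|a_i-1|$. So (\ref{coercive}) implies
\begin{equation}\label{near}
 Q\geq c\,\Big(|w-\nu|^2+\sum(a_i-1)^2\Big).
\end{equation}
Comparing $dF$ with the isometry which takes $\nu'$ to $\nu$ and the $g'$-unitary frame to the $g$-unitary frame, we see that $v^2\leq CQ$. Also $v\leq3$, and therefore
$$ |w|v^2\leq v^2+3v|w-\nu|\leq CQ . $$
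This proves the second statement.

\begin{prop}
For any such map $F$,
$$ \int_{M'}|\cR|\leq C\epsilon\Big(\int_{M'}|\nabla dF|^2+\int_NQ+\int_{M'}|\Delta F|\,v^2\Big). $$
\end{prop}

Let $U=u\circ F$. Then $\Delta U\geq|dF|^2-7|\Delta F|$ and $|dU|\leq7|dF|$, and the normal derivative of $U$ is at most $7|w|$. Multiplying the first inequality by $v^2$ and integrating by parts, we get
$$ \int_{M'}|dF|^2v^2\leq7\int_N|w|v^2+14\int_{M'}v\,|dF|\,|dv|+7\int_{M'}|\Delta F|v^2 . $$
The middle term on the right is at most
$$ \frac12\int_{M'}|dF|^2v^2+98\int_{M'}|\nabla dF|^2 . $$
We absorb the first of these terms into the left hand side and apply the two inequalities of Proposition 4. This gives the result.

\medskip

Fix $\epsilon\leq1/2$ so that $C\epsilon\leq1/2$ in Proposition 5, and take $F$ to be the harmonic map of Proposition 3. Then (\ref{main}) gives
$$ \int_{M'}|\nabla dF|^2+\int_NQ\leq\frac12\Big(\int_{M'}|\nabla dF|^2+\int_NQ\Big). $$
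So $\nabla dF=0$ and $Q=0$. By (\ref{coercive}), all the $a_i$ are equal to $1$ and $w=\nu$. In particular $\omega'=\omega$.

Along $N$ we have $\phi=\nu^\flat\wedge\omega+\rho$, and similarly for $\phi'$, so $F^*\phi=\phi'$ at points of $N$. Both forms are parallel, so they agree everywhere. Thus $F$ is a local isometry, and as in Section 3 it is a one-sheeted covering. This proves the first part of Theorem 2.

\section{Deformations}

The linearised problem at a filling $(M,\phi)$ is to find forms $\gamma=da$, where $a$ restricts to zero on $N$, such that the 4-form $\psi'$ of $\phi'=\phi+s\gamma$ satisfies $d\psi'=O(s^2)$. The Lie derivatives $\cL_V\phi$, for vector fields $V$ vanishing on $N$, are trivial solutions. We use the following result of Donaldson \cite[Theorem 2]{D2}: if all solutions are trivial (in his notation, if $H_\phi=0$), then for all enhanced boundary values sufficiently close to that of $\phi$ the nonlinear problem has a solution close to $\phi$.

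\begin{prop}
If $(M,\phi)$ is $\epsilon$-pinched, with $\epsilon$ as above, then every solution of the linearised problem is trivial.
\end{prop}

We apply the preceding argument to the approximate solution $\phi'=\phi+s\gamma$, taking $M'=M$ and $F$ to be the identity map. Write $g'=g+sh+O(s^2)$. Then
$$ \Delta F=s\big(\tfrac12\,d\tr h-\operatorname{div}h\big)+O(s^2). $$
Adding $\cL_V\phi$ to $\gamma$ changes the coefficient of $s$ by $\nabla^*\nabla V$, since $g$ is Ricci-flat. By solving a Dirichlet problem for $V$ we can therefore assume that $\Delta F=O(s^2)$. We will show that then $\gamma=0$.

The form $\phi'$ is closed and restricts to $\rho$. Its torsion is $O(s^2)$, together with all derivatives. Propositions 2, 4 and 5 make no use of the torsion of $\phi'$, so they still apply. We need to check that (\ref{main}) holds up to an error $O(s^3)$.

In the interior, $|\Delta F|^2=O(s^4)$ and $\Ric'=O(s^2)$. The scalar curvature of a closed $G_2$-structure is quadratic in the torsion \cite{B}, so it is $O(s^4)$. Hence
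$$ \langle\Ric',g\rangle=\operatorname{Scal}'+\langle\Ric',g-g'\rangle=O(s^3). $$

On the boundary, the identities (\ref{basic}) for $\phi'$ hold with errors $O(s^2)$. However, the formula for the mean curvature in terms of $d\hat\rho\wedge\omega'$ is exact for every closed structure \cite[Section 2.2]{D3}. So (\ref{H}) is exact, and the error in $W_+'$ is trace-free. It enters (\ref{Pi}) only through its product with $g-g'=O(s)$. The error in (\ref{tau}) is tangential, so it enters (\ref{reilly}) only through its product with the tangential part of $w$, which is $O(s)$. Thus the boundary integrand in (\ref{reilly}) is $Q+O(s^3)$, as required.

Since $v=O(s)$, the last term in Proposition 5 is $O(s^4)$. We conclude that
$$ \int_M|\nabla dF|^2+\int_NQ=O(s^3). $$
Here $\nabla dF$ is the difference of the two Levi-Civita connections. Its first order term must vanish, which means that $\nabla h=0$. By (\ref{near}), $h$ vanishes along $N$. So $h=0$.

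A variation of $\phi$ which does not change the metric has the form $\gamma=i_X\psi$ for a vector field $X$. Since $0=d\gamma=\cL_X\psi$, this is a Killing field. Writing $X^T$ for its tangential part along $N$, we have
$$ 0=\gamma|_N=\langle X,\nu\rangle\,\hat\rho+(i_{X^T}\omega)\wedge\omega . $$
The two terms have different types with respect to $J$, so $X$ vanishes on $N$. A Killing field vanishing on a hypersurface is zero. Hence $\gamma=0$, and the Proposition is proved.

\medskip

We can now finish the proof of Theorem 2. Since $M$ is a ball, each closed 3-form on $N$ has a unique enhancement. By Proposition 6 and Donaldson's theorem, a closed form close to $\rho$ has a filling close to $(M,\phi)$. The pinching condition is open, so this filling is again $\epsilon$-pinched. By the first part of the Theorem it is the only one.

\section{Further remarks}

\subsection{Small spheres}

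The 3-form on one small sphere determines the whole geometry.

\begin{prop}
Let $(M_1,\phi_1)$ and $(M_2,\phi_2)$ be complete, simply connected 7-manifolds with torsion-free $G_2$-structures. Let $N\subset M_1$ be the boundary of an $\epsilon$-pinched compact domain, for example a sufficiently small geodesic sphere. Then any embedding $\iota:N\to M_2$ with $\iota^*\phi_2=\phi_1|_N$ extends to an isomorphism from $(M_1,\phi_1)$ to $(M_2,\phi_2)$.
\end{prop}

The hypersurface $\iota(N)$ separates $M_2$. Let $M'$ be the closure of the side which induces the given orientation on $N$. The formula (\ref{H}) is local, and it shows that the boundary of $M'$ has positive mean curvature. Since $M'$ is complete and Ricci-flat, the distance to its boundary is bounded, so $M'$ is compact. It is therefore a filling, and by Theorem 2 the map $\iota$ extends to an isomorphism from the pinched domain to $M'$.

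Ricci-flat metrics are real analytic \cite{DK}. An isometry between connected open subsets of complete, simply connected, real analytic manifolds extends to a global isometry \cite[Chapter VI]{KN}. The extension matches the two 3-forms because they are parallel.

\subsection{Reduction to dimension 4}

In \cite[Section 2]{D1} the problem is reduced to one for triples of closed 2-forms $\omega^i$ on a 4-manifold $X$, with prescribed restriction to $\partial X$. Such a triple is a solution when
$$ \sum\omega^i\wedge d\theta_i-d\theta_1d\theta_2d\theta_3 $$
is a torsion-free $G_2$-structure on $X\times T^3$. Solutions need not be hyperk\"ahler.

\begin{prop}
Let $\Omega\subset\bR^4$ be a compact convex domain with smooth boundary, carrying the flat hyperk\"ahler triple. Then any solution with the same oriented boundary data, on any compact connected 4-manifold $X$, is isomorphic to $\Omega$.
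\end{prop}

Let $f:X\to\bR^4$ be the harmonic extension of the inclusion of $\partial\Omega$. The torus fibres of $X\times T^3$ have constant volume and are orthogonal to $X$. It follows that
$$ F=(f,\theta):X\times T^3\to\Omega\times T^3 $$
is harmonic. The target is flat with convex boundary, so $\nabla dF=0$ by (\ref{main}) and Proposition 2.

As in Section 3, $f$ is a diffeomorphism and the two 3-forms differ by a form with constant coefficients. This difference vanishes on every hyperplane containing the tangent space to $T^3$. It is thus a 3-form divisible by four independent covectors, and so it is zero.

\subsection{The hypotheses}

Convexity cannot simply be omitted. Donaldson observed in \cite[Section 1]{D1} that if one removes a small ball from a larger one in $\bR^7$, then the boundary 3-form does not depend on the position of the small ball. This gives a family of non-isomorphic flat fillings of one form.

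Nor can the curvature condition be omitted, at least when the enhancement is left free. Consider the Bryant--Salamon structure \cite{BS} on the bundle of anti-self-dual 2-forms over $S^4$. Up to constant factors in the two terms its metric is
$$ (1+r^2)^{1/2}g_{S^4}+(1+r^2)^{-1/2}g_{\rm fibre}, $$
where $r$ is the norm in the fibres. Each disc bundle $\{r\leq R\}$ has strictly convex boundary $\bC\bP^3$. The closed $Sp(2)$-invariant 3-forms on $\bC\bP^3$ form a single line, so after rescaling all these disc bundles fill the same form. Their boundary metrics are different, so the fillings are not isomorphic. Thus Theorem 2 is false for large $\epsilon$.

These last examples have different enhancements. We do not know whether a filling with strictly convex boundary is always unique once the manifold and the enhancement are fixed.

\begin{thebibliography}{99}
\bibitem{B} R. Bryant, {\it Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.
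\bibitem{BS} R. Bryant and S. Salamon, {\it On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.
\bibitem{DK} D. DeTurck and J. Kazdan, {\it Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
\bibitem{D1} S. Donaldson, {\it Boundary value problems in dimensions seven, four and three related to exceptional holonomy}, arXiv:1708.01649.
\bibitem{D2} S. Donaldson, {\it An elliptic boundary value problem for $G_2$-structures}, arXiv:1801.01806.
\bibitem{D3} S. Donaldson, {\it Remarks on $G_2$-manifolds with boundary}, arXiv:1802.09694.
\bibitem{GW} R. Greene and H. Wu, {\it $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.
\bibitem{HW} F. Hang and X. Wang, {\it Vanishing sectional curvature on the boundary and a conjecture of Schroeder and Strake}, Pacific J. Math. 232 (2007), 283--287.
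\bibitem{Hi} N. Hitchin, {\it The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.
\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry, Volume I}, Interscience, 1963.
\bibitem{L} H. Liu, {\it A compactness theorem for hyperk\"ahler 4-manifolds with boundary}, arXiv:2202.07151.
\bibitem{R} R. Reilly, {\it Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.
\bibitem{SU1} R. Schoen and K. Uhlenbeck, {\it A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.
\bibitem{SU2} R. Schoen and K. Uhlenbeck, {\it Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.
\bibitem{ST} Y. Shi and L.-F. Tam, {\it Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.
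\end{thebibliography}

\end{document}
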